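# Pairs consisting of a Hermitian and a symmetric form over an arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sykes and Zelenko gave a canonical form for a nondegenerate complex Hermitian form together with a self-adjoint antilinear operator, or equivalently a symmetric bilinear form. We classify such pairs over every field with involution, in every characteristic, with no nondegeneracy assumption. In characteristic 2 the usual invariants are not sufficient, and we complete them by a module and a tensor. The trivial involution is allowed, so we also obtain complete congruence invariants for pairs of symmetric bilinear forms in characteristic 2.

## 1. Introduction

Let $K$ be a field with an involution $\sigma:a\mapsto\bar a$, possibly trivial, with fixed field $F$. A *pair* $P=(V,h,b)$ consists of a finite-dimensional $K$-space $V$, a Hermitian form $h$ (antilinear in the first variable) and a symmetric bilinear form $b$. We write $\cong$ for simultaneous congruence and $\perp$ for orthogonal sum. If $h$ is nondegenerate, the formula $b(u,v)=h(Au,v)$ identifies $b$ with an $h$-self-adjoint antilinear operator $A$.

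**Previous results.**

* For $K=\mathbb C$, Sykes and Zelenko [SZ, Theorem 2.2] treat nondegenerate $h$. Hua [Hu] and Hong [Ho] treat nondegenerate $b$, and Slapar and Starčič [SS] treat all pairs of dimension at most 4. The simultaneous reduction problem is also the subject of earlier papers of Izotov [Iz] and Ermolaev [Er]. No novelty is claimed here for $K=\mathbb C$.
* In characteristic different from 2, the method of Quebbemann–Scharlau–Schulte [QSS] and Sergeichuk [Se] (see also [BFM]) reduces such problems to Hermitian forms over division rings, once the indecomposable pencils are known. The pencils needed here were classified by Djoković [Dj].
* In characteristic 2 that reduction fails. For $\sigma=1$, Milnor [Mi] treated one symmetric form and Scharlau [Sc] two alternating forms. For two symmetric forms, Waterhouse [Wa] showed that the usual invariants determine the class in the Grothendieck group, but that cancellation fails. They therefore do not determine the pair.

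**What is new.** Theorems 1 and 2 give a normal form and a complete set of invariants for all pairs over all $(K,\sigma)$. In characteristic different from 2 this is an explicit application of the known method. The main new result is the classification in characteristic 2, including imperfect fields and singular pairs. To my knowledge it is new both for $\sigma\ne1$ and for $\sigma=1$. Theorem 3 expresses the new invariants through the operator $A$ when $h$ is nondegenerate, as in [SZ].

The normal form is not unique in general. Theorem 2 says exactly when two normal forms are congruent. Over a general field the invariants necessarily include isometry classes of single Hermitian forms, as the case $b=0$ shows.

The module $N$ below and Lemma 7 adapt O'Meara's norm groups and cancellation arguments [OM, §93]. The tensor $\omega$ is an analogue of Kato's invariant $\langle a\rangle\mapsto a^{-1}\otimes a\in K\otimes_{K^2}K$ [Ka]. The iteration in Lemma 6 is the standard one of [Wl, QSS].

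## 2. Statement of the results

### The adjoint algebra

For a pair $P$, let $\Lambda(P)$ be the set of $(f,g)\in\operatorname{End}_K(V)^2$ with
$$h(fu,v)=h(u,gv),\qquad b(fu,v)=b(u,gv).$$
It is an $F$-algebra with product $(f,g)(f',g')=(ff',g'g)$ and involution $(f,g)^*=(g,f)$. A symmetric unit $s=(s,s)$ defines a new pair
$$P\langle s\rangle=(V,\ h(\cdot,s\,\cdot),\ b(\cdot,s\,\cdot)).$$
Likewise an invertible Hermitian $n\times n$ matrix $C$ over $\Lambda(P)$ defines a pair $P\langle C\rangle$ on $V^n$.

### The blocks

Let $R=K[x;\sigma]$ be the skew polynomial ring with $xa=\bar ax$. Give it the involution $a^*=\bar a$, $x^*=x$. Put $t=x^2$ if $\sigma\neq1$, and $t=x$ if $\sigma=1$.

Let $p\ne t$ be monic and irreducible in $F[t]$, let $k\ge1$, and put $O=K[t]/(p^k)$. For $u\in O$, let $\tau(u)$ be the coefficient of $t^{k\deg p-1}$ in the reduced representative of $u$. The bilinear form $\tau(uv)$ is nondegenerate.

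For $\sigma\ne1$, call $p$ *split* if $z\bar z\equiv t\pmod p$ has a solution $z\in K[t]$. In that case fix a solution of $z\bar z=t$ in the $p$-adic completion. One exists: if $\eta\in K$ has $\eta+\bar\eta=1$ and $t/(z\bar z)=1+\delta$, then replacing $z$ by $z(1+\eta\delta)$ at least doubles the order of the error. For $\sigma=1$, call every $p$ split and put $z=t$.

The *regular blocks* $E$ are listed below. The first two rows give Gram matrices in a basis $e_0,\dots,e_{k-1}$.

| $E$ | space | $h$ | $b$ | $D_E$ |
|---|---|---|---|---|
| $E_{0,k}$ | $K^k$ | $\delta_{i+j,k-1}$ | $\delta_{i+j,k-2}$ | $(K,\sigma^k)$ |
| $E_{\infty,k}$ | $K^k$ | $\delta_{i+j,k-2}$ | $\delta_{i+j,k-1}$ | $(K,\sigma^{k-1})$ |
| $E_{p,k}$, $p$ split | $O$ | $\tau(\bar uv)$ | $\tau(zuv)$ | $(F[t]/(p),\mathrm{id})$ |
| $E_{p,k}$, $p$ nonsplit | $O^2$ | $\tau(\bar u_0v_0+t\bar u_1v_1)$ | $\tau(tu_0v_1+tu_1v_0)$ | $(R/pR,*)$ |

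We shall see that $\Lambda(E)$ is local, with residue division ring and involution $D_E$. In the last two rows, $\Lambda(E)$ is $F[t]/(p^k)$ and $R/p^kR$ respectively.

The *singular block* $L_k(m)$, $k\ge0$, has basis $e_0,\dots,e_k,f_1,\dots,f_k$. Both forms vanish on the span of the $e_i$, and
$$h(f_i,e_j)=\delta_{i-1,j},\quad b(f_i,e_j)=\delta_{ij},\quad h(f_i,f_j)=m_{i-1,j},\quad b(f_i,f_j)=m_{ij}.$$
Here $m=(m_{ij})_{0\le i\le k,\,1\le j\le k}$ is any matrix for which $h$ is Hermitian and $b$ is symmetric.

A *standard pair* is an orthogonal sum of regular blocks and blocks $L_k(0)$. Two pairs are *equivalent* if $h(u,v)=h'(Tu,Sv)$ and $b(u,v)=b'(Tu,Sv)$ for some linear bijections $S,T$.

**Theorem 1.** *(a) Every pair $P$ is congruent to an orthogonal sum of pairs*
$$L_k(m),\qquad E\langle c\rangle,\qquad E\Big\langle\begin{pmatrix}c_1&1\\1&c_2\end{pmatrix}\Big\rangle,$$
*where $E$ is a regular block, $c$ is a symmetric unit of $\Lambda(E)$, and $c_1,c_2$ are symmetric nonunits. If $\operatorname{char}K\ne2$, one can take $m=0$ and omit the third kind.*

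*(b) $P$ is equivalent to a standard pair $P_0$, unique up to the order of its summands. Moreover $P\cong P_0\langle s\rangle$ for a symmetric unit $s$ of $\Lambda=\Lambda(P_0)$, unique up to $s\mapsto g^*sg$ with $g\in\Lambda^\times$.*

### The invariants

Call $P_0$ the **type** of $P$. If $E$ occurs $n$ times in $P_0$, then $M_n(D_E)$ is a factor of $\Lambda/\operatorname{rad}\Lambda$. The image of $s$ in it is a nondegenerate Hermitian form over $D_E$, the **residue form** $\rho_E(P)$. For a sum as in Theorem 1(a), it is obtained by reducing the matrices attached to $E$.

The group
$$\widehat H=\{a\in\Lambda:a^*=a\}\,/\,\{d+d^*:d\in\Lambda\}$$
is a right $\Lambda$-module under $[a]\cdot g=[g^*ag]$. Define
$$N(P)=[s]\cdot\Lambda\subseteq\widehat H,\qquad \omega(P)=[s^{-1}]\otimes[s]\in N(P)\otimes_\Lambda N(P).$$
The tensor product is taken with the relation $(n\cdot g)\otimes n'=n\otimes(n'\cdot g^*)$. Note that $[s^{-1}]=[s]\cdot s^{-1}$ lies in $N(P)$.

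Replacing $s$ by $g^*sg$ does not change $N(P)$. It changes $\omega(P)$ into $[s]\cdot(s^{-1}g^{*-1})\otimes[s]\cdot g$, which equals $\omega(P)$. So both are invariants of $P$. Both vanish if $\operatorname{char}K\ne2$.

**Theorem 2.** *Two pairs over $(K,\sigma)$ are congruent if and only if they have the same type, isometric residue forms, the same module $N$ and the same tensor $\omega$.*

*If $\operatorname{char}K=2$, and either $F$ is perfect or $\sigma=1$, the condition on residue forms can be omitted.*

Now let $\operatorname{char}K=2$ and let $h$ be nondegenerate. Make $V$ an $R$-module by letting $x$ act as $A$. Fix a basis $(\kappa_\nu)$ of $K$ over its subfield of squares. The map $v\mapsto b(v,v)$ is additive, so there are unique *characteristic vectors* $w_\nu$, almost all zero, with
$$b(v,v)=\sum_\nu\kappa_\nu\,h(w_\nu,v)^2 .$$
If $\sigma=1$, enlarge the family $(w_\nu)$ by the vectors obtained in the same way from $h(v,v)$. If $\sigma\ne1$ and $K$ is perfect, there is just one characteristic vector.

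For $r=(r_\nu)\in\bigoplus_\nu R$, put $w(r)=\sum r_\nu w_\nu$. Let $\mathcal Q$ consist of the powers of $x$ and the nonzero elements of $F[t]$. For $q\in\mathcal Q$, define
$$I_q=\{r:w(r)\in qV\},\qquad \mu_q(r,r')=h(w(r),y)\quad\text{for } r,r'\in I_q,\ \ qy=w(r').$$
Self-adjointness of $A$ gives $(qV)^\perp=\ker q$, so the choice of $y$ does not matter.

**Theorem 3.** *Let $\operatorname{char}K=2$. Two pairs with nondegenerate Hermitian forms are congruent if and only if their operators are similar, their residue forms are isometric, and they have the same $I_q$ and $\mu_q$ for all $q\in\mathcal Q$. The condition on residue forms can be omitted if $F$ is perfect or $\sigma=1$.*

## 3. Pencils and the proof of Theorem 1

A *pencil* $X=(X_1,X_2,\alpha,\beta)$ consists of two finite-dimensional $K$-spaces, an antilinear map $\alpha:X_1\to X_2$ and a linear map $\beta:X_1\to X_2$. A morphism $f=(f_1,f_2)$ consists of two linear maps commuting with $\alpha$ and $\beta$. Pencils form an abelian category in which Fitting's lemma and the Krull–Schmidt theorem hold.

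A morphism is *radical* if its matrix with respect to decompositions into indecomposables has no invertible entry. Radical morphisms form an ideal, whose part in $\operatorname{End}X$ is the nilpotent Jacobson radical.

There is an exact duality with $X^{**}=X$, given by
$$X^*=\big(X_2^*,\ X_1^*,\ \xi\mapsto\sigma\circ\xi\circ\alpha,\ \xi\mapsto\xi\circ\beta\big),\qquad f^*=(f_2^T,f_1^T).$$
A *form* on $X$ is a morphism $\lambda:X\to X^*$ with $\lambda^*=\lambda$. Equivalently, it is a linear map $\lambda_1:X_1\to X_2^*$ such that
$$h_\lambda(u,v)=(\lambda_1v)(\alpha u)\ \text{ is Hermitian},\qquad b_\lambda(u,v)=(\lambda_1v)(\beta u)\ \text{ is symmetric}.$$
Write $\lambda[f]=f^*\lambda f$. Then $h_{\lambda[f]}$ and $b_{\lambda[f]}$ are the pullbacks of $h_\lambda$ and $b_\lambda$ by $f_1$.

If $\lambda$ is invertible, call $(X,\lambda)$ a *space*, and write $-X$ for $(X,-\lambda)$. For a subobject $i:S\to X$ of a space, put $S^\perp=\ker(i^*\lambda)$. As usual $S^{\perp\perp}=S$, and $X=S\perp S^\perp$ if $\lambda[i]$ is invertible. An arbitrary form $\lambda$ equals $\theta[\pi]$, where $\pi:X\to X/\ker\lambda$ is the projection and $\theta$ is an invertible form.

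A pair $P$ has the pencil
$$X_P=(V,\ V^*,\ v\mapsto h(v,\cdot),\ v\mapsto b(v,\cdot)),$$
and $X_P^*=X_P$. The assignments $P\mapsto(X_P,1)$ and $(X,\lambda)\mapsto(X_1,h_\lambda,b_\lambda)$ are inverse bijections between congruence classes of pairs and isometry classes of spaces; the required isometry is $(1,\lambda_2)$. Under this correspondence:

* equivalence of pairs is isomorphism of pencils;
* $\Lambda(P)=\operatorname{End}X_P$, through $(f,g)\mapsto(f,g^T)$;
* $P\langle s\rangle$ corresponds to $(X_P,s)$.

Let $\mathcal K_k$ be the pencil with bases $f_1,\dots,f_k$ and $\varepsilon_0,\dots,\varepsilon_k$, where $\alpha f_i=\varepsilon_{i-1}$ and $\beta f_i=\varepsilon_i$. The list in the next lemma is essentially that of [Dj].

**Lemma 4.** *The indecomposable pencils are, without repetition, the $\mathcal K_k$, the $\mathcal K_k^*$, and the $X_E$ for regular blocks $E$. The algebras $\Lambda(E)$ and $D_E$ are as stated in §2.*

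*Proof.* In $\mathcal K_k^*$ the map $\beta$ is onto, and the basis $(e_i)$ dual to $(\varepsilon_i)$ satisfies $\beta e_0=0$ and $\beta e_i=\alpha e_{i-1}$. By induction on $i$, every morphism from $\mathcal K_k^*$ to a pencil with injective $\beta$ is zero. In particular
$$\operatorname{Hom}(\mathcal K_k^*,\mathcal K_k)=0.\tag{1}$$
Since $\ker\beta$ is a line, it also follows that $\mathcal K_k^*$ is indecomposable. Hence so is $\mathcal K_k$.

We claim that any other indecomposable $X$ has $\alpha$ bijective, or has $\beta$ bijective and $\beta^{-1}\alpha$ nilpotent. For $\sigma=1$ this is Kronecker's theorem. For $\sigma\neq1$, multiplication is a morphism
$$(K\otimes_FX_1,\ K\otimes_FX_2,\ \sigma\otimes\alpha,\ 1\otimes\beta)\longrightarrow X.$$
It has the section $v\mapsto\sum a_i\otimes a_i'v$, where $(a_i)$ and $(a_i')$ are trace-dual bases of $K/F$. Decompose $X$ over $F$ by Kronecker's theorem. This decomposes the left side into pencils $\mathcal K_k$, $\mathcal K_k^*$ and pencils of the two claimed kinds. Krull–Schmidt proves the claim.

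Pencils with $\alpha$ bijective correspond to $R$-modules, with $x$ acting as $A=\alpha^{-1}\beta$. The remaining pencils correspond to nilpotent $R$-modules through $\beta^{-1}\alpha$. Since $F[t]$ is central, it suffices to consider $F[t]$-primary modules. For $\sigma=1$, use the rational canonical form. Now let $\sigma\ne1$.

*Split $p$.* On a $p$-primary module, $\bar z^{-1}A$ is an antilinear involution commuting with $t$. Its fixed space $V'$ satisfies $V=K\otimes_FV'$. Decomposing the $F[t]$-module $V'$ into cyclic modules gives the modules $O$ with $Av=\bar z\bar v$, which belong to the $E_{p,k}$. Their endomorphisms are the multiplications by $F[t]/(p^k)$, and these are self-adjoint.

*Nonsplit $p$, and nilpotent modules.* Put $q=p$ or $q=x$ respectively. Then $R/qR$ is a quaternion division algebra (by the norm criterion) or $K$. Every element of $R/q^nR$ is therefore a unit times a power of $q$. Smith reduction shows that the indecomposable modules are the $R/q^kR$.

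For $q=p$, write $u=u_0+u_1x$. The operator of $E_{p,k}$ is left multiplication by $x$, and $h(u,v)=\tau((vu^*)_0)$. The endomorphisms are $v\mapsto vc^*$ with $c\in R/p^kR$, and taking adjoints replaces $c$ by $c^*$.

For $q=x$, we obtain $E_{0,k}$ and $E_{\infty,k}$. The residue field is represented by the maps $e_i\mapsto\sigma^i(a)e_i$, $a\in K$. Taking adjoints replaces $a$ by $\sigma^k(a)$ in the first case and by $\sigma^{k-1}(a)$ in the second. ∎

**Proof of Theorem 1.** Let $(X,\lambda)$ be a nonzero space, and write $X=\bigoplus M_i$ with $M_i$ indecomposable. Some entry $\lambda_{ij}$ is invertible.

If a diagonal entry is invertible, then $M_i$ is self-dual. So it is some $X_E$, and a summand $E\langle c\rangle$ splits off.

Otherwise choose an invertible $\lambda_{ij}$ and use it to identify $M_j$ with $M_i^*$. On $M_i\oplus M_i^*$ the form is $\left(\begin{smallmatrix}\gamma&1\\1&\delta\end{smallmatrix}\right)$ with $\gamma,\delta$ radical. It is invertible, so it splits off. If $M_i=X_E$, this is a summand of the third kind. If not, we may take $M_i=\mathcal K_k$. Then $\delta=0$ by (1), and the summand is $L_k(m)$ with $m_{ij}=(\gamma_1f_j)(\varepsilon_i)$. Induction gives the decomposition in (a).

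Let $\operatorname{char}K\ne2$. In the singular case the substitution $\left(\begin{smallmatrix}1&0\\-\gamma/2&1\end{smallmatrix}\right)$ removes $\gamma$. A summand of the third kind represents the unit $2+c_1+c_2$, so it splits further.

The proof shows that $X$ is isomorphic to the pencil of a standard pair. Part (b) follows from Krull–Schmidt and the correspondence above. ∎

## 4. Even forms and cancellation

Call a form *even* if it equals $d+d^*$ for a morphism $d:X\to X^*$. Write $\lambda\equiv\lambda'$ if $\lambda-\lambda'$ is even. Pullbacks of even forms are even, and
$$-\lambda\equiv\lambda,\qquad \lambda[f+g]\equiv\lambda[f]+\lambda[g].$$
If $\operatorname{char}K\neq2$, every form is even. In characteristic 2, evenness can be tested one vector at a time. For $\sigma=1$ this also follows from [Sc].

**Lemma 5.** *Let $\operatorname{char}K=2$. If $\sigma\neq1$, a form $\lambda$ is even if and only if $b_\lambda$ is alternating. If $\sigma=1$, it is even if and only if both $h_\lambda$ and $b_\lambda$ are alternating.*

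*Proof.* If $\lambda=d+d^*$, then $b_\lambda(v,v)=2(d_1v)(\beta v)=0$. The same holds for $h_\lambda$ when $\sigma=1$.

For the converse, pass to $X/\ker\lambda$. We may then assume $(X,\lambda)=(X_P,1)$. We need a linear $f$ with
$$h(fu,v)+h(u,fv)=h(u,v),\qquad b(fu,v)+b(u,fv)=b(u,v),\tag{2}$$
since then $d=(f,1-f)\in\Lambda(P)$ satisfies $d+d^*=1$.

*Case $\sigma=1$.* Let $H,B$ be the Gram matrices. On alternating matrices use the perfect pairing $\{C,H\}=\sum_{i<j}C_{ij}H_{ij}$. It satisfies
$$\{C,\ Hf+f^TH\}=\operatorname{tr}(CHf).$$
So $(C,D)$ annihilates the image of the linear map $f\mapsto(Hf+f^TH,\ Bf+f^TB)$ exactly when $CH=DB$.

By Cauchy–Binet, the sum of the principal $2\times2$ minors of $CH$ is
$$\sum_{|I|=|J|=2}\det C_{I,J}\,\det H_{J,I}.$$
For $I\ne J$, the terms $(I,J)$ and $(J,I)$ are equal and cancel. The remaining terms sum to $\{C,H\}^2$. Hence $CH=DB$ implies $\{C,H\}+\{D,B\}=0$. Thus $(H,B)$ lies in the image, which is (2).

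*Case $\sigma\ne1$.* Apply the first case to the alternating $F$-bilinear forms $\operatorname{Tr}_{K/F}h$ and $\operatorname{Tr}_{K/F}b$. Write the resulting $F$-linear map as $f_++f_-$, with $f_+$ linear and $f_-$ antilinear over $K$. For $\phi\in\{h,b\}$ put
$$\Phi=\phi(f_+u,v)+\phi(u,f_+v)-\phi(u,v),\qquad \Psi=\phi(f_-u,v)+\overline{\phi(u,f_-v)}.$$
Then $\operatorname{Tr}(\Phi+\Psi)=0$. Both terms are $K$-linear in $v$, so $\Phi+\Psi=0$. In $u$, one term is linear and the other antilinear, so $\Phi=0$. Thus $f_+$ satisfies (2). ∎

Two consequences hold in every characteristic.

**(E1)** If $\pi$ is an epimorphism and $\lambda[\pi]$ is even, then $\lambda$ is even.

**(E2)** Every space $(Z,\zeta)$ has a subobject $Z^{\mathrm{ev}}$ such that $\zeta[f]$ is even if and only if $\operatorname{im}f\subseteq Z^{\mathrm{ev}}$.

In characteristic 2, take $Z^{\mathrm{ev}}=(V_0,Z_2)$, where $V_0\subseteq Z_1$ is the subspace defined by $b_\zeta(v,v)=0$, together with $h_\zeta(v,v)=0$ if $\sigma=1$. In other characteristics take $Z^{\mathrm{ev}}=Z$.

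**Lemma 6.** *Even spaces with the same type and isometric residue forms are isometric.*

*Proof.* Represent the spaces by $s,s'\in\Lambda=\operatorname{End}X$, where $X=X_{P_0}$, and put $J=\operatorname{rad}\Lambda$. Apart from the $M_n(D_E)$, the simple factors of $\Lambda/J$ belong to the $\mathcal K_k$ and $\mathcal K_k^*$, and the involution exchanges them in twos. On the product of two exchanged factors, all symmetric units are congruent. Since units lift, we may assume $\delta=s'-s\in J$.

We claim that $\delta=d+d^*$ with $d\in J$. Write $X=\bigoplus M_i$ with $M_i$ indecomposable. Each $\delta_{ii}$ is even and has a nonzero kernel. By (E1), $\delta_{ii}=d_{ii}+d_{ii}^*$ with $d_{ii}$ factoring through $M_i/\ker\delta_{ii}$. So $d_{ii}$ is not invertible. Put $d_{ij}=\delta_{ij}$ for $i<j$ and $d_{ij}=0$ for $i>j$. This proves the claim.

Suppose $s'-s=d+d^*$ with $d\in J^n$. The form $s^{-1}=s[s^{-1}]$ is even, say $s^{-1}=c+c^*$. Then
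$$s'-s[1+s^{-1}d]=d'+d'^*,\qquad d'=-d^*cd\in J^{2n}.$$
Since $J$ is nilpotent, iteration gives an isometry. ∎

For a form $\gamma$ on a pencil $T$, put
$$\mathbb M(T,\gamma)=\Big(T\oplus T^*,\begin{pmatrix}\gamma&1\\1&0\end{pmatrix}\Big),\qquad \mathbb H(T)=\mathbb M(T,0).$$
For morphisms $u,v$ into a space $(Z,\zeta)$, write $\langle u,v\rangle=u^*\zeta v$. Call $u$ *isotropic* if $\langle u,u\rangle=0$. In that case let $\operatorname{Red}(u)=(\operatorname{im}u)^\perp/\operatorname{im}u$, with the induced form.

**Lemma 7.**

*(a) If $u$ is isotropic, $v:T\to Z$, and $\langle u,v\rangle$ is invertible, then $Z\cong\mathbb M(T,\zeta[v])\perp Y$, where $Y\subseteq(\operatorname{im}u)^\perp$ and $Y\cong\operatorname{Red}(u)$. In particular $X\perp-X\cong\mathbb M(X,\lambda)$ for every space $(X,\lambda)$.*

*(b) If $(X,\lambda)$ is a space and $\gamma\equiv\lambda[f]$ for some $f:T\to X$, then $X\perp\mathbb M(T,\gamma)\cong X\perp\mathbb H(T)$.*

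*(c) If $G$ is an even space and $X\perp G\cong X'\perp G$, then $X\cong X'$ as spaces.*

*Proof.* (a) Compose $u$ with an isomorphism so that $\langle u,v\rangle=1_T$. Then $(v,u)$ embeds $\mathbb M(T,\zeta[v])$ isometrically in $Z$. Its orthogonal complement $Y$ satisfies $(\operatorname{im}u)^\perp=\operatorname{im}u\oplus Y$. For the last assertion, let $u$ be the diagonal and $v$ the first inclusion.

(b) Write $\lambda[f]+\gamma=d+d^*$. In $X\oplus T\oplus T^*$, the map $v=(f,1,-d)$ is isotropic. Apply (a), with $u$ the inclusion of $T^*$.

(c) By (a), and (b) with $X=0$, we have $G\perp-G\cong\mathbb H(G)$. So it suffices to cancel $\mathbb H(M)$ for $M$ indecomposable.

Let $Z=X\perp\mathbb H(M)=X'\perp\mathbb H(M)$. The two decompositions give isotropic maps $u,u':M\to Z$ and $v,v':M^*\to Z$ with $\langle u,v\rangle=\langle u',v'\rangle=1$ and
$$\operatorname{Red}(u)\cong\operatorname{Red}(v)\cong X,\qquad \operatorname{Red}(u')\cong\operatorname{Red}(v')\cong X'.$$
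Two isotropic maps with invertible pairing have isometric reductions: by the proof of (a), both are isometric to the same orthogonal complement. We may therefore assume that $\langle u,v'\rangle$, $\langle u',v\rangle$ and $d=\langle v,v'\rangle$ are all noninvertible, hence radical.

Then $a=\langle u,v+v'\rangle$ is invertible. Put $v''=v+v'-u\,a^{*-1}d$. We get
$$\langle v'',v''\rangle=0,\qquad\langle u,v''\rangle=a,\qquad \langle u',v''\rangle=1+\text{a radical morphism}.$$
Hence $\operatorname{Red}(u)\cong\operatorname{Red}(v'')\cong\operatorname{Red}(u')$. ∎

## 5. Proof of Theorem 2

**Proposition 8.** *Let $(X,\lambda)$ and $(X',\lambda')$ be spaces with the same type and isometric residue forms. Put $(Z,\zeta)=X\perp-X'$, and write $e^\dagger=\zeta^{-1}e^*\zeta$ for $e\in\operatorname{End}Z$. The two spaces are isometric if and only if both of the following hold.*

*(A) There are morphisms $f:X\to X'$ and $f':X'\to X$ with $\lambda\equiv\lambda'[f]$ and $\lambda'\equiv\lambda[f']$.*

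*(B) There is $e\in\operatorname{End}Z$ such that $\zeta[e]$ and $\zeta[1-e^\dagger]$ are even.*

*In characteristic 2, if $F$ is perfect or $\sigma=1$, the hypothesis on residue forms can be omitted.*

*Proof.* An isometry and its inverse satisfy (A). The graph $\Gamma$ of an isometry satisfies $\Gamma=\Gamma^\perp$. If $e$ is the projection onto $\Gamma$ along $X'$, then both $e$ and $1-e^\dagger$ have image in $\Gamma$. This gives (B).

Conversely, assume (A) and (B).

*Step 1: an even summand.* Put $W=(Z^{\mathrm{ev}})^\perp$. By (B) and (E2), both $e$ and $1-e^\dagger$ have image in $Z^{\mathrm{ev}}$. The second inclusion implies that $1-e$ kills $W$. By Fitting's lemma, $S=\operatorname{im}e^n$ is a direct summand of the pencil $Z$ for large $n$, and
$$W\subseteq S\subseteq Z^{\mathrm{ev}}.$$

*Step 2: making it isotropic.* Let $j:S\to Z$ be the inclusion. Write $\zeta[j]=\theta[\pi]$, with $\pi:S\to\bar S=S/\ker\zeta[j]$. By (E1), $(\bar S,\theta)$ is an even space. Since $W$ is orthogonal to $S$, we have $\pi(W)=0$.

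The map
$$u=(j,\pi):S\to Z\perp-\bar S$$
is isotropic. It is a split monomorphism because $j$ is. Hence there is $v:S^*\to Z\perp-\bar S$ with $\langle u,v\rangle=1$. Lemma 7(a) gives
$$X\perp-X'\perp-\bar S\ \cong\ \mathbb M(S^*,\gamma)\perp Y.\tag{3}$$
The image of $u$ contains $W\oplus0$. So $Y\subseteq(W\oplus0)^\perp=Z^{\mathrm{ev}}\oplus\bar S$, and $Y$ is even. In terms of the three components of $v$, condition (A) gives
$$\gamma=\lambda[v_X]-\lambda'[v_{X'}]-\theta[v_{\bar S}]\equiv\lambda'[fv_X+v_{X'}].\tag{4}$$

*Step 3: stabilizing by even spaces.* Add $X'$ to both sides of (3). On the left, $X'\perp-X'\cong\mathbb M(X',\lambda')$ and $\lambda'\equiv\lambda[f']$. On the right we have (4). Applying Lemma 7(b) on each side gives
$$X\perp G\cong X'\perp G',\tag{5}$$
where $G=\mathbb H(X')\perp-\bar S$ and $G'=\mathbb H(S^*)\perp Y$ are even.

*Step 4: cancelling.* By Krull–Schmidt, $G$ and $G'$ have the same type. Their residue forms are trace-valued: every value $\rho(y,y)$ has the form $a+a^*$.

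For any Hermitian form $\rho$ over a division ring, the vectors whose value is such a trace form a subspace. Let $\rho^\circ$ be the restriction of $\rho$ to this subspace, modulo its radical. It is nondegenerate and trace-valued. Applying this construction to the residue forms of (5) gives
$$\rho_E(X)^\circ\perp\rho_E(G)\cong\rho_E(X')^\circ\perp\rho_E(G').$$
Witt cancellation holds for nondegenerate trace-valued Hermitian forms over any division ring [Bo, §4]. So $\rho_E(G)\cong\rho_E(G')$. Lemma 6 gives $G\cong G'$, and Lemma 7(c) gives $X\cong X'$.

The hypothesis on residue forms was used only to obtain $\rho_E(G)\cong\rho_E(G')$. In the two special cases this follows from equality of ranks, as we now check.

If $D_E$ is a field of characteristic 2 with trivial involution, trace-valued forms are alternating, and so are determined by their rank. This covers $\sigma=1$. If $F$ is perfect of characteristic 2, then $t$ is a square in $F[t]/(p)$, so every $p$ is split. The only remaining possibility is $D_E=(K,\sigma)$ with $\sigma\ne1$. Every element of $F$ is a square, hence a norm, so nondegenerate Hermitian forms over $K$ are also determined by their rank. ∎

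**Proof of Theorem 2.** Invariance was checked in §2. Conversely, let the two pairs correspond to $(X,s)$ and $(X,s')$, with the same $N$ and $\omega$. The equality $[s]\Lambda=[s']\Lambda$ is exactly (A). It remains to prove (B), where $\zeta=\operatorname{diag}(s,-s')$.

The map
$$\varphi:\Lambda^2\to N,\qquad u\mapsto[u^*\zeta u],$$
is a surjection of right $\Lambda$-modules. Identify $\Lambda^2\otimes_\Lambda\Lambda^2$ with $M_2(\Lambda)$ by $u\otimes v\mapsto uv^*$. Then
$$(\varphi\otimes\varphi)(\zeta^{-1})=[s^{-1}]\otimes[s]-[s'^{-1}]\otimes[s']=0.$$
By right exactness of the tensor product, $\zeta^{-1}=a+c^*$, where $a$ and $c$ are sums of matrices $uv^*$ with $u\in\ker\varphi$. Thus $\zeta[a]$ and $\zeta[c]$ are even.

Put $e=a\zeta$. Then $1-e=c^*\zeta$, so $1-e^\dagger=c\zeta$. Hence (B) holds, and Proposition 8 applies. ∎

## 6. Proof of Theorem 3

A congruence intertwines the operators and preserves the characteristic vectors, so the conditions are necessary.

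For sufficiency we verify (A) and (B). Since the Hermitian forms are nondegenerate, morphisms of the pencils are just $R$-linear maps, and $\dagger$ is the Hermitian adjoint. Similar operators give the same type.

For $q\in\mathcal Q$ we have $Rq=qR$. So the kernel $T[q]$ of $q$ on a module $T$ is a submodule. We use the following lifting property of finite-dimensional $R$-modules.

**(L)** *A homomorphism $\psi:T\to V/U$ lifts to $V$ if $\psi(T[q])\subseteq(V[q]+U)/U$ for all $q\in\mathcal Q$.*

To prove it, we may assume $T$ indecomposable. By the proof of Lemma 4, $T$ is a direct summand of $R/qR$ for some $q=x^k$ or $q=p^k$. For split $p$, this holds because $R/p^kR$ is free over $F[t]/(p^k)$, so all its indecomposable summands belong to $E_{p,k}$. Extend $\psi$ by zero to $R/qR$, and send $1$ to a lift of $\psi(1)$ in $V[q]$. This proves (L).

*Condition (A).* Let $U\subseteq V$ and $U'\subseteq V'$ be the images of $w$ and $w'$. Taking $q$ that kills both $V$ and $V'$ shows that $\ker w=\ker w'$. Hence there is a linear bijection $\psi:V/U^\perp\to V'/U'^\perp$ with
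$$h'(w'(r),\psi v)=h(w(r),v)\quad\text{for all }r.$$
It is $R$-linear, because $h(w(r),Av)=\overline{h(w(xr),v)}$. Moreover
$$V[q]+U^\perp=(qV\cap U)^\perp=w(I_q)^\perp,$$
and likewise for $V'$. So $\psi$ matches the images of $V[q]$ and $V'[q]$.

By (L), the composite $V\to V'/U'^\perp$ lifts to an $R$-linear map $f:V\to V'$. It satisfies $h'(w'_\nu,fv)=h(w_\nu,v)$ for all $\nu$. Thus $b'(fv,fv)=b(v,v)$, and the same holds for $h$ if $\sigma=1$. Lemma 5 gives $\lambda\equiv\lambda'[f]$. By symmetry, (A) holds.

*Condition (B).* Put $\tilde V=V\oplus V'$ and $\tilde h=h\perp h'$; signs do not matter in characteristic 2. Let $\tilde U$ be the image of $\tilde w=(w,w')$. It contains the characteristic vectors of $P\perp P'$.

Suppose $qy=\tilde w(r')$ and $\tilde w(r)\in q\tilde V$. Then $r,r'\in I_q$, and
$$\tilde h(\tilde w(r),y)=\mu_q(r,r')+\mu'_q(r,r')=0.$$
Therefore
$$qy\in\tilde U\ \Longrightarrow\ y\in(\tilde U\cap q\tilde V)^\perp=\tilde U^\perp+\tilde V[q].$$
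For $q=1$ this says $\tilde U\subseteq\tilde U^\perp$. For general $q$ it is the hypothesis of (L) for the natural map $\tilde V/\tilde U\to\tilde V/\tilde U^\perp$.

We obtain an endomorphism $g$ of $\tilde V$ that kills $\tilde U$ and such that $e=1-g$ has image in $\tilde U^\perp$. The map $1-e^\dagger=g^\dagger$ also has image in $\tilde U^\perp$. Vectors in $\tilde U^\perp$ are orthogonal to all characteristic vectors, so Lemma 5 gives (B). Proposition 8 completes the proof. ∎

## 7. Consequences and examples

### Characteristic different from 2

Here Theorems 1 and 2 say that a pair is determined by the multiplicities of the $L_k(0)$ and by the forms $\rho_E$. All finitely supported data of this kind occur, since symmetric units of $D_E$ lift to symmetric units of $\Lambda(E)$.

Take $K=\mathbb C$ with complex conjugation. The form $\rho_E$ has a signature exactly when $E$ is one of
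$$E_{t-\theta,k}\ (\theta>0),\qquad E_{0,k}\ (k\text{ odd}),\qquad E_{\infty,k}\ (k\text{ even}).$$
In all other cases $D_E$ is $(\mathbb C,\mathrm{id})$, or the real quaternions with a three-dimensional space of symmetric elements. Every symmetric element then has a symmetric square root, so only the rank of $\rho_E$ matters.

Discarding the blocks $L_k$ and $E_{\infty,k}$ recovers the classification of [SZ] and identifies which of its signs are invariants. The uniqueness assertion there holds only after the other signs are normalized. For instance, the substitution $e_0\mapsto ie_0$, $e_1\mapsto-ie_1$ changes the sign of $E_{0,2}$.

### The invariants are needed in characteristic 2

Let $F$ be perfect of characteristic 2, and let $\sigma\neq1$. For $c\in K$, let $P_c$ have Gram matrices
$$H=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},\qquad B=\begin{pmatrix}c^2&1&0\\1&0&0\\0&0&0\end{pmatrix}.$$
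Here $Ae_0=e_1+\bar c^2e_2$, $Ae_1=e_2$ and $Ae_2=0$. So every $P_c$ has type $E_{0,3}$ and residue form $\langle1\rangle$.

The characteristic vector is $w=\bar ce_2=A^2(\bar ce_0)$, which gives $\mu_{x^2}(1,1)=c\bar c$. If $u\bar u=1$, the substitution $\operatorname{diag}(u,\bar u,u)$ replaces $c$ by $uc$. Thus
$$P_c\cong P_{c'}\iff c\bar c=c'\bar c'.$$
One nilpotent Jordan block therefore carries a family of distinct classes indexed by $F$, whereas over $\mathbb C$ it carries two.

The module $N$ vanishes only for $c=0$. For $c\ne0$ the $I_q$ do not depend on $c$, so neither does $N$, by the proof of (A) in §6. Hence it is $\omega$ that separates these classes.

Over imperfect fields the residue forms are needed as well. For $K=\mathbb F_4(y)$ and $F=\mathbb F_2(y)$, the one-dimensional pairs $(\langle1\rangle,0)$ and $(\langle y\rangle,0)$ have the same type and $N=0$. They are not congruent, since $y$ is not a norm.

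### Field extensions

**Corollary 9.** *Let $L/K$ be a separable extension of fields of characteristic 2. Two pairs of symmetric bilinear forms over $K$ that become congruent over $L$ are congruent over $K$. In particular, symmetric matrices over $K$ that are orthogonally similar over $L$ are orthogonally similar over $K$.*

*Proof.* By Kronecker's theory the two pairs have the same type over $K$. On the orthogonal sum of the pairs, write each of $h(v,v)$ and $b(v,v)$ as $\sum\kappa_\nu\ell_\nu(v)^2$ with linear forms $\ell_\nu$. These linear forms define the subspace $V_0$ in (E2).

By separability, the $\kappa_\nu$ remain linearly independent over the squares of $L$. So the same equations define $V_0$ over $L$. Conditions (A) and (B) therefore assert the solvability of systems of linear equations with coefficients in $K$. They are solvable over $L$, hence over $K$. Apply Proposition 8. For the last assertion, take $h$ to be the standard form. ∎

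## References

[BFM] E. Bayer-Fluckiger, U. A. First, D. A. Moldovan, *Hermitian categories, extension of scalars and systems of sesquilinear forms*, arXiv:1304.6888.

[Bo] N. Bourbaki, *Algèbre*, Chapitre IX, Hermann, 1959.

[Dj] D. Ž. Djoković, *Classification of pairs consisting of a linear and a semilinear map*, Linear Algebra Appl. 20 (1978).

[Er] Yu. B. Ermolaev, *The simultaneous reduction of symmetric and Hermitian forms*, Izv. Vyssh. Uchebn. Zaved. Mat. 1961, no. 2, 10–21.

[Ho] Y. Hong, *A canonical form for Hermitian matrices under complex orthogonal congruence*, SIAM J. Matrix Anal. Appl. 10 (1989).

[Hu] L.-K. Hua, *Orthogonal classification of Hermitian matrices*, Trans. Amer. Math. Soc. 59 (1946).

[Iz] G. E. Izotov, *Simultaneous reduction of a quadratic and a Hermitian form*, Izv. Vyssh. Uchebn. Zaved. Mat. 1957, no. 1, 143–159.

[Ka] K. Kato, *Symmetric bilinear forms, quadratic forms and Milnor K-theory in characteristic two*, Invent. Math. 66 (1982).

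[Mi] J. Milnor, *Symmetric inner products in characteristic 2*, in Prospects in Mathematics, Ann. of Math. Studies 70, 1971.

[OM] O. T. O'Meara, *Introduction to Quadratic Forms*, Springer, 1963.

[QSS] H.-G. Quebbemann, W. Scharlau, M. Schulte, *Quadratic and Hermitian forms in additive and abelian categories*, J. Algebra 59 (1979).

[Sc] R. Scharlau, *Paare alternierender Formen*, Math. Z. 147 (1976).

[Se] V. V. Sergeichuk, *Classification problems for systems of forms and linear mappings*, Math. USSR-Izv. 31 (1988), 481–501.

[SS] M. Slapar, T. Starčič, *On normal forms of complex points of codimension 2 submanifolds*, arXiv:1709.07812.

[SZ] D. Sykes, I. Zelenko, *A canonical form for pairs consisting of a Hermitian form and a self-adjoint antilinear operator*, arXiv:1909.09201.

[Wa] W. C. Waterhouse, *Pairs of symmetric bilinear forms in characteristic 2*, Pacific J. Math. 69 (1977).

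[Wl] G. E. Wall, *On the conjugacy classes in the unitary, symplectic and orthogonal groups*, J. Austral. Math. Soc. 3 (1963).
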